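\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathbb J}
\newcommand{\cA}{\mathcal A}
\newcommand{\area}{\mathfrak a}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[RFH of tentacular hyperboloids by continuation]{The Rabinowitz Floer homology of tentacular hyperboloids by continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

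\begin{abstract}
We give a short proof of the theorem of Fauck, Merry and Wi\'sniewska on the Rabinowitz Floer homology of a tentacular hyperboloid $\{h=1\}\cong S^{n+k-1}\times\R^{n-k}$. The proof identifies this homology with the singular homology of the opposite hyperboloid $\{h=-1\}$. A linear forcing term removes all critical points of the Rabinowitz action functional from a large action window, apart from one copy of $\{h=-1\}$. An ordinary continuation map then gives the isomorphism.
\end{abstract}
\maketitle

\section{Introduction}

Cieliebak and Frauenfelder \cite{CF} associated to a compact exact contact hypersurface its Rabinowitz Floer homology, which is built from the closed characteristics and the points of the hypersurface. Pasquotto, Vandervorst and Wi\'sniewska \cite{PW,PVW} extended the construction to the non-compact level sets of \emph{tentacular} Hamiltonians. A Lagrangian version has since been applied to the two-boost problem \cite{CFMW}.

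The first computation for tentacular Hamiltonians is due to Fauck, Merry and Wi\'sniewska \cite{FMW}, and theirs is the only proof of it that we know. They compare a hyperboloid with a lower-dimensional ellipsoid through a hybrid moduli problem on two half-cylinders, which needs its own index formula, maximum principle and automatic transversality theorem. They then combine the vanishing theorem for the ellipsoid with symplectic homology and two long exact sequences. In this article we replace all of this by one continuation argument.

We now describe the setting. Let $1\le k\le n-1$. On $T^*\R^n=T^*\R^k\times T^*\R^{n-k}$ consider
\begin{equation}\label{defH}
H\coloneqq h-1,\qquad h(x,y)\coloneqq h_0(x)+h_1(y)\coloneqq\tfrac12x^TA_0x+\tfrac12y^TA_1y .
\end{equation}
Here $A_0$ and $A_1$ are symmetric, $A_0$ is positive definite, and $\J A_1$ has no eigenvalue on the imaginary axis, $\J$ being the standard complex structure. The form $h$ has signature $(n+k,n-k)$, so that
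\begin{equation}\label{levels}
\Sigma\coloneqq\{h=1\}\cong S^{n+k-1}\times\R^{n-k},\qquad
\Sigma_-\coloneqq\{h=-1\}\cong S^{n-k-1}\times\R^{n+k}.
\end{equation}
All homology groups have coefficients in $\Z_2$.

\begin{theorem}\label{thm:main}
For every tentacular Hamiltonian $H$ of the form \eqref{defH},
\begin{equation}\label{iso}
RFH_*(H)\cong H_{*+n-1}(\Sigma_-).
\end{equation}
Thus if $k<n-1$, then $RFH_*(H)$ is $\Z_2$ in the degrees $1-n$ and $-k$ and vanishes in all others. If $k=n-1$, it is $\Z_2\oplus\Z_2$ in degree $1-n$ and vanishes in all others. In particular, $RFH_*(H)$ is neither zero nor isomorphic to $H_{*+n-1}(\Sigma)$.
\end{theorem}

Apart from the description \eqref{iso} of the groups, this is the main theorem of \cite{FMW}. The following application is also from there.

\begin{cor}\label{cor:WC}
Let $\{H_s\}_{s\in[0,1]}$ be a smooth family of strongly tentacular, compactly supported perturbations of $H$, starting at $H$. Then every level set $H_s^{-1}(0)$ contains a closed characteristic.
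\end{cor}

\begin{remark}
We do not put $h$ into a normal form, and we use no quantitative condition on the eigenvalues of $\J A_1$. Tentacularity serves only to guarantee that $RFH_*(H)$ is defined. No result of \cite{FMW} is used. We do not reprove the auxiliary theorems of that paper on positive Rabinowitz Floer homology.
\end{remark}

\textsc{Sketch of the proof of Theorem \ref{thm:main}:}
The hyperboloid $\Sigma_-$ has no closed characteristics, which suggests deforming $h-1$ into $h+1$. This deformation passes through $h$, however, and there $(0,\eta)$ is a critical point for every value of the Lagrange multiplier $\eta$. We therefore keep $H$ and add a forcing term to Hamilton's equation instead:
\[
\dot v=\eta X_H(v)+\dot\gamma,\qquad \int_{S^1} H(v)\,dt=0 .
\]
The loop $\gamma$ lies in $T^*\R^k$, and $\dot\gamma$ drives the first $N^2$ Fourier modes with one large amplitude. For $0<|\eta|\lesssim N^2$ some mode is close to resonance, and the response violates the energy constraint. For $\eta=0$ the solutions are the loops $z+\gamma$ with $h(z)=1-\int h(\gamma)<0$, and these form a copy of $\Sigma_-$. So the forced functional has no other critical points in an action window of size about $N^2$. On the other hand, switching the forcing on or off shifts the action only by about $\|\dot\gamma\|_{L^2}\sim N$. Taking $N$ large gives \eqref{iso}. The compactness needed for the continuation maps follows from a gradient inequality at infinity, Lemma \ref{lem:loj}.

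\medskip
\textsc{Earlier ideas:}
Removing critical points by a Hamiltonian term which does not carry the multiplier is the idea behind the vanishing theorem in \cite{CF}; see also \cite{AF}. Bounding the multiplier by the action also goes back to \cite{CF}. That the drift of a trajectory along a non-compact level can be bounded by its energy was shown in \cite{PW}. We obtain such a bound from the classical length estimate of \L ojasiewicz \cite{Loj}. Lemma \ref{lem:orbits} collects elementary facts which are also in \cite[Sec.\ 4]{FMW}. Finally, $\{h\le1\}$ arises from $\{h\le-1\}$ by attaching a handle of index $n-k<n$. So \eqref{iso} is analogous to the invariance under subcritical handle attachment \cite{Cie,CFO} known in the compact case, which we do not use. The symplectic homology of some of these sublevel sets is computed in \cite{CEP}.

\section{Preliminaries}\label{sec:prelim}

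\textbf{Sign conventions:}
Our signs and degrees are those of \cite{FMW}. Write $V=V_0\oplus V_1$ for $T^*\R^k\times T^*\R^{n-k}$. We take $\omega=dp\wedge dq$ and $\J(q,p)=(p,-q)$, so that $\omega(\cdot,\J\cdot)$ is the Euclidean inner product. Then $X_H(z)=Mz$, where $M=M_0\oplus M_1\coloneqq\J A_0\oplus\J A_1$, and
\[
dh_z(\xi)=\omega(\xi,Mz)=\omega(z,M\xi),\qquad 2h(z)=\omega(z,Mz).
\]
A loop $v=(x,y)\colon S^1=\R/\Z\to V$ has Fourier coefficients $\hat v_j\in V\otimes\C$, mean $\bar v$ and $L^2$-norm $\|v\|$. For $u=(v,\eta)$ with $\eta\in\R$ we put $\|u\|^2=\|v\|^2+\eta^2$. Integrals without a domain are taken over $S^1$.

\medskip
\textbf{Hamiltonians:}
The matrix $M_0$ is invertible and skew-adjoint for the inner product $A_0$. Its eigenvalues are therefore $\pm i\nu_1,\dots,\pm i\nu_k$ with $\nu_l>0$. The stable and unstable subspaces of $M_1$ are complementary, and the conserved quantity $h_1$ vanishes on both. Hence $h_1$ has signature $(n-k,n-k)$, which gives \eqref{levels}. Since $(i\theta-M_1)^{-1}$ is bounded uniformly in $\theta\in\R$, comparing Fourier coefficients gives
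\begin{equation}\label{hyp}
|\eta|\,\|y\|\le C\,\|\dot y-\eta M_1y\|
\end{equation}
for all $\eta\in\R$ and all loops $y$ in $V_1$.

\medskip
\textbf{The Rabinowitz Floer complex:}
We recall the definition from \cite{PVW}. The Rabinowitz action functional is
\[
\cA^H(v,\eta)=\area(v)-\eta\int H(v),\qquad \area(v)\coloneqq\frac12\int\omega(v,\dot v).
\]
Let $J=J(z,\eta,t)$ be a family of compatible almost complex structures, uniformly bounded in every $C^l$-norm and equal to $\J$ for $z$ outside a compact set. Gradients are taken in the metric $g_J((\xi,\sigma),(\xi',\sigma'))=\int\omega(\xi,J\xi')+\sigma\sigma'$, whose norm is uniformly equivalent to $\|\cdot\|$. Floer trajectories are the finite energy solutions of $\partial_su=\nabla\cA^H(u)$.

The complex $CF_*(H,f)$ is generated by the critical points of a Morse function $f$ on $\Crit(\cA^H)$ which is coercive on $\Sigma\times\{0\}$. The coefficient of $z^-$ in $\partial z^+$ counts rigid \emph{flow lines with cascades}. These run from $z^-$ on the left to $z^+$ on the right, and consist alternately of positive gradient lines of $f$ and of Floer trajectories. We fix $J$, $f$ and a metric on $\Crit(\cA^H)$ for which the spaces of such flow lines are transversely cut out. The homology of the complex is $RFH_*(H)$.

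For an interval $I=(a_0,a_1]$ let $CF^I\coloneqq CF^{\le a_1}/CF^{\le a_0}$ be the complex generated by the critical points with action in $I$. For $c\ge0$ there is a natural chain map $CF^I\to CF^{I+c}$.

\medskip
\textbf{Grading:}
A generator $z$ on a component $\Lambda$ of the critical set has degree
\[
\mu(z)=\mu^{\rm tr}_{\rm CZ}(\Lambda)+\ind_f(z)-\tfrac12\dim\Lambda+\tfrac12 ,
\]
where $\mu^{\rm tr}_{\rm CZ}$ is the transverse Conley--Zehnder index. On $\Sigma\times\{0\}$ this is $\ind_f(z)+1-n$.

\medskip
\textbf{Standard analysis:}
We use the following facts about the Rabinowitz Floer equation and its $s$-dependent versions with Morse--Bott limits; see \cite[App.\ A]{Fra} and \cite{CF,AM,PVW}. They are the facts behind every continuation map, and they do not involve the geometry at infinity.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The linearised equation is Fredholm on exponentially weighted spaces. Its index depends only on the Hessians at the two limits. The index does not change when these are deformed with kernels of constant dimension.
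\item\label{F2} Solutions with bounded energy and with images in a fixed compact subset of $V\times\R$ are compact up to breaking. There is no bubbling, as $\omega$ is exact.
\item\label{F3} Given transversality and compactness up to breaking, the ends of the one-dimensional moduli spaces correspond bijectively to the once-broken rigid configurations.
\end{enumerate}

\section{The forced functional}

\subsection{The forcing term}
Put $\nu\coloneqq\nu_1$ and choose a non-zero linear form $\varphi\colon V_0\otimes\C\to\C$ with $\varphi\circ M_0=i\nu\varphi$. As $h_0$ is positive definite, we can fix $b\in V_0$ with $|\varphi(b)|$ so large that every loop $x$ in $V_0$ satisfies
\begin{equation}\label{choice}
|\varphi(\hat x_j)|\ge\frac{|\varphi(b)|}{2\pi}\ \text{ for some }j\quad\Longrightarrow\quad\int h_0(x)\ge2 .
\end{equation}
From now on, constants $C$ and $C_0$ depend only on $H$, $J$ and $b$, unless we say otherwise. For $N\in\mathbb N$ define
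\[
\gamma(t)\coloneqq\sum_{j=1}^{N^2}\frac{\sin2\pi jt}{\pi j}\,b,
\qquad\text{so that}\qquad
\dot\gamma(t)=\sum_{0<|j|\le N^2}e^{2\pi ijt}\,b .
\]
This loop has mean zero and stays on a line. Hence
\begin{equation}\label{gamma}
\area(\gamma)=0,\qquad\|\gamma\|\le C,\qquad\|\dot\gamma\|\le CN .
\end{equation}
For $r\in[0,1]$ set
\[
\cA_r(v,\eta)\coloneqq\cA^H(v,\eta)-r\int\omega(v,\dot\gamma).
\]
Then $\cA_0=\cA^H$, and $\nabla\cA_r=(-JE,-m)$ with
\[
E\coloneqq\dot v-\eta Mv-r\dot\gamma,\qquad m\coloneqq\int H(v).
\]
We write $G$ for the $g_J$-norm of $\nabla\cA_r(u)$, so that $\|E\|+|m|\le CG$. Completing the square, and using the homogeneity of $h$, we get the two identities
\begin{align}
\cA_r(u)&=\area(v-r\gamma)-\eta m,\label{square}\\
\cA_r(u)&=\eta+\frac12\int\omega(v,E-r\dot\gamma).\label{euler}
\end{align}

\subsection{Two estimates}
Fix $\delta>0$ with $\delta\|M\|\le\pi$.

\begin{lem}\label{lem:est}
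For all $N$, all $r\in[0,1]$ and all $u=(v,\eta)$ the following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $|\eta|\ge\delta$, then $\|v\|\le C(1+G)$ and $|\cA_r(u)-\eta|\le C(1+G)(N+G)$.
\item For any $\eta$, we have $\|v-\bar v\|\le C(1+G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $|\eta|\ge\delta$. The $V_1$-component of $E$ is $\dot y-\eta M_1y$, so \eqref{hyp} gives $\|y\|\le CG$. Therefore
\[
\|x\|^2\le C\int h_0(x)=C\Big(1+m-\int h_1(y)\Big)\le C(1+G)^2 .
\]
This is the first bound in (i). The second follows from \eqref{euler} and \eqref{gamma}.

It remains to prove (ii) for $|\eta|<\delta$. For $j\ne0$ we have
\[
\pi|j|\,|\hat v_j|\le|(2\pi ij-\eta M)\hat v_j|\le|\hat E_j|+2\pi|j|\,|\hat\gamma_j| .
\]
Hence $\|v-\bar v\|\le\|E\|+2\|\gamma\|\le C(1+G)$.
\end{proof}

\begin{lem}\label{lem:loj}
Given $N$ and $T>0$, there is $R>0$ such that for all $r\in[0,1]$
\[
|\cA_r(u)|\le T\ \text{ and }\ \|u\|\ge R\quad\Longrightarrow\quad|\cA_r(u)|\le R\,G^2 .
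\]
\end{lem}

\begin{proof}
If $G\ge1$, any $R\ge T$ will do. So let $G<1$. By Lemma \ref{lem:est}(i), the points with $G<1$, $|\cA_r|\le T$ and $|\eta|\ge\delta$ form a bounded set. For large $R$ we thus have $|\eta|<\delta$. After enlarging $R$, Lemma \ref{lem:est}(ii) also gives $1\le\|v\|\le2|\bar v|$.

The mean of $E$ is $-\eta M\bar v$, and $M$ is invertible. Hence $|\eta|\le|\eta|\,\|v\|\le CG$. The loop $w=v-r\gamma$ then satisfies $\|\dot w\|=\|E+\eta Mv\|\le CG$. By \eqref{square} and Wirtinger's inequality,
\[
|\cA_r(u)|\le\|\dot w\|^2+|\eta|\,|m|\le CG^2 .\qedhere
\]
\end{proof}

\subsection{Periodic orbits and the Morse--Bott property}
The forcing term is linear, so the Hessian of $\cA_r$ at a point $(v,\eta)$ does not depend on $r$. Its kernel consists of the pairs $(\xi,\sigma)$ with
\begin{equation}\label{hess}
\dot\xi-\eta M\xi=\sigma Mv,\qquad\int dh_v(\xi)=0 .
\end{equation}
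Suppose that $\eta=0$ and $\bar v\ne0$. Averaging the first equation gives $\sigma=0$, and so the kernel is
\begin{equation}\label{ker}
\{(\xi,0)\mid\xi\text{ constant},\ dh_{\bar v}(\xi)=0\},
\end{equation}
a space of dimension $2n-1$.

\begin{lem}\label{lem:orbits}
The functional $\cA_0$ is Morse--Bott. Its critical set consists of $\Sigma\times\{0\}$ and of one sphere of action $\eta$ for each non-zero $\eta\in\bigcup_l\frac{2\pi}{\nu_l}\Z$. The generators of $CF_*(H,f)$ of any given degree have bounded action.
\end{lem}

\begin{proof}
A critical point has action $\eta$ by \eqref{euler}. For $\eta=0$ we get $\Sigma\times\{0\}$, whose tangent space is \eqref{ker}. For $\eta\ne0$ we have $y=0$ by \eqref{hyp}. Thus $v(t)=e^{t\eta M}v(0)$, where $v(0)$ ranges over the sphere $\{h_0=1\}\cap\ker(e^{\eta M_0}-\operatorname{Id})$. Pair the first equation in \eqref{hess} with $v$ and integrate by parts. This gives $2\sigma=\int\omega(\xi,\dot v-\eta Mv)=0$, so \eqref{hess} describes the tangent space of the sphere.

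The linearised flow along $v$ is the path $e^{t\eta M}$, $t\in[0,1]$. It preserves the global frame $(z,Mz)$ of the symplectic complement of the contact structure on the simply connected manifold $\Sigma$. So the transverse index is the Conley--Zehnder index of this path. The hyperbolic block contributes $0$, and the rotation of frequency $\nu_l$ contributes $\eta\nu_l/\pi$ up to an error of at most $1$. Hence $\mu(z)=\frac{\eta}{\pi}\sum_l\nu_l+O(1)$, which proves the last claim.
\end{proof}

\begin{prop}\label{prop:gap}
For large $N$, the critical points of $\cA_1$ with $|\cA_1|<2\pi N^2/\nu-CN$ form a Morse--Bott manifold $\Lambda_-\cong\Sigma_-$. On it $\cA_1=0$, $\eta=0$ and $\bar v\neq0$.
\end{prop}

\begin{proof}
Let $(v,\eta)$ solve $E=0$ with $r=1$ and $|\eta|\le2\pi N^2/\nu$. Choose $j$ with $0<|j|\le N^2$ and $|2\pi j-\eta\nu|\le2\pi$. Applying $\varphi$ to the $V_0$-component of $\hat E_j=0$ gives
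\[
i(2\pi j-\eta\nu)\,\varphi(\hat x_j)=\varphi(b).
\]
By \eqref{choice} we conclude that $\int h_0(x)\ge2$.

If $\eta\ne0$, then $y=0$ by \eqref{hyp}. So $m\ge1$, and $(v,\eta)$ is not critical.

If $\eta=0$, the solutions of $E=0$ are the loops $v=z+\gamma$ with $z\in V$. The case $z=0$ shows that $c\coloneqq\int h_0(\gamma)-1\ge1$. Since $\gamma$ has mean zero, $m=h(z)+c$. The critical points with $\eta=0$ therefore form the manifold
\[
\Lambda_-\coloneqq\{(z+\gamma,0)\mid h(z)=-c\}\cong\Sigma_- .
\]
Its action is zero by \eqref{square}, and it is Morse--Bott by \eqref{ker}.

Every other critical point has $|\eta|>2\pi N^2/\nu$, which exceeds $\delta$ for large $N$. Lemma \ref{lem:est}(i) with $G=0$ then gives $|\cA_1|\ge2\pi N^2/\nu-CN$.
\end{proof}

\section{The continuation problem}

We keep $J$ fixed and vary only $r$. An inhomogeneous term $p$ will provide transversality.

\begin{definition}
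A pair of smooth maps $\beta\colon\R\to[0,1]$ and $p=(p_1(s,t),p_2(s))\in V\times\R$ is \emph{admissible} if $|\beta'|\le2/N$ and $\|p\|_{C^1}<1$, and if $\beta'$ and $p$ vanish for $s$ outside a union $S$ of two intervals of length $N$. Its \emph{continuation equation} is
\begin{equation}\label{cont}
\partial_su=\nabla\cA_{\beta(s)}(u)+p(s).
\end{equation}
\end{definition}

This includes the Floer equations of $\cA_0$ and $\cA_1$. Along a solution we write $\alpha(s)\coloneqq\cA_{\beta(s)}(u(s))$, and $G(s)$ for the $g_J$-norm of $\nabla\cA_{\beta(s)}(u(s))$.

\subsection{Bounds}

\begin{lem}\label{lem:energy}
There is a constant $C_0>0$, independent of $N$, with the following property. Put $\kappa\coloneqq2C_0N$. Then every solution of \eqref{cont} satisfies
\[
\alpha(s_1)+\frac12\int_{s_1}^{s_2}G^2\,ds\le\alpha(s_2)+\kappa\qquad\text{for all }s_1<s_2 .
\]
\end{lem}

\begin{proof}
We have
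\[
\alpha'=G^2+g_J(\nabla\cA_\beta,p)-\beta'\int\omega(v-\bar v,\dot\gamma).
\]
The last two terms vanish outside $S$. On $S$ they are bounded by $C(1+G)$, by Lemma \ref{lem:est}(ii), \eqref{gamma} and $|\beta'|\le2/N$. Hence $\alpha'\ge\frac12G^2-C_0\mathbf 1_S$, and $S$ has measure at most $2N$.
\end{proof}

\begin{prop}\label{prop:bounds}
Fix $N$, $T$ and $R_0$. Consider all solutions of \eqref{cont}, for all admissible pairs, which converge as $s\to\pm\infty$ to critical points $u^\pm$ with action in $[-T,T]$ and with $\|u^+\|\le R_0$. Their energies are uniformly bounded, and their images lie in one compact subset of $V\times\R$.
\end{prop}

\begin{proof}
In this proof constants may depend on $N$, $T$ and $R_0$. Lemma \ref{lem:energy} gives $|\alpha|\le T'\coloneqq T+\kappa$ and $\int_\R G^2ds\le4T'$, which bounds the energy.

\smallskip
\textbf{1.} We first bound $\|u(s)\|$. Let $R$ be the constant of Lemma \ref{lem:loj} for $T'$. Since $\|u^+\|\le R_0$, it is enough to bound the total length of the part of $u$ which lies in $\{\|u\|\ge R\}$.

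The length of $u|_S$ is at most $C\int_S(1+G)\,ds$, which is bounded by the Cauchy--Schwarz inequality. The complement of $S$ consists of at most three intervals. On each of them $u$ has speed $G$ and $\alpha'=G^2$. In particular $G=0$ almost everywhere on $\{\alpha=0\}$. Where $\alpha\ne0$ and $\|u\|\ge R$, Lemma \ref{lem:loj} gives
\[
G\le\sqrt R\,|\alpha|^{-1/2}\alpha' .
\]
As $\alpha$ is monotone on each interval, the contribution of each to the length is at most $\sqrt R\int_{-T'}^{T'}|a|^{-1/2}da=4\sqrt{RT'}$. Thus $\|v(s)\|$ and $\eta(s)$ are uniformly bounded, and so is $\eta'=-m+p_2$.

\smallskip
\textbf{2.} We now bound $v$ pointwise. Choose $D\ge1$ such that $J=\J$ for $|z|>D$. On the open set $\{|v|>D\}$ we have
\[
\partial_sv+\J\partial_tv=\J(\eta Mv+\beta\dot\gamma)+p_1 .
\]
Applying $\partial_s-\J\partial_t$ and using Step 1, we get $|\Delta v|\le C(|v|+|\nabla v|)$ on this set. Therefore
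\[
\Delta|v|^2=2|\nabla v|^2+2\langle v,\Delta v\rangle\ge-K^2|v|^2
\]
there, for some constant $K$. It follows that
\[
(s,t,\tau)\longmapsto e^{K\tau}\max\{|v(s,t)|^2,\,4D^2\}
\]
is subharmonic on $\R^3$. Its mean over the unit ball centred at $(s,t,0)$ is bounded by Step 1. The mean value inequality now bounds $|v(s,t)|$.
\end{proof}

\subsection{The index}
Choose a coercive Morse function $f_-$ on $\Lambda_-$ and a Morse--Smale metric for it. The set $\{(v,0)\mid\bar v\ne0\}$ is path connected and contains both $\Lambda_-$ and $\Sigma\times\{0\}$. By \eqref{ker}, the kernel of the Hessian has dimension $2n-1$ at each of its points. So by \ref{F1} the manifold $\Lambda_-$ enters all dimension formulas exactly as $\Sigma\times\{0\}$ does. The degree of a critical point $z$ of $f_-$ is thus
\begin{equation}\label{degree}
\mu(z)=\ind_{f_-}(z)+1-n .
\end{equation}

\subsection{Transversality}

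\begin{lem}\label{lem:trans}
For generic $p$, the spaces of solutions of \eqref{cont} with Morse--Bott limits are transversely cut out. Their evaluation maps $u\mapsto(u^-,u^+)$ are transverse to any given countable family of smooth maps. The same holds for generic one-parameter families.
\end{lem}

\begin{proof}
By the Sard--Smale theorem it suffices to show that the linearisation of \eqref{cont} in $(u,p)$ is onto, even when the limits of $u$ are held fixed. Its range is closed by \ref{F1}. Let $\zeta$ annihilate the range. Varying $u$ shows that $\zeta$ is a smooth solution of the adjoint equation, and varying $p$ shows that $\zeta(s)=0$ for $s\in S$.

In a unitary trivialisation the adjoint equation reads $\partial_s\zeta=L\zeta+B(s)\zeta$. Here $L=\J\partial_t\oplus0$ is self-adjoint on $L^2(S^1,V)\oplus\R$, and the operators $B(s)$ are bounded, locally uniformly in $s$. By the uniqueness theorem of Agmon and Nirenberg \cite{AN}, a solution of such an equation which vanishes for one value of $s$ vanishes identically. Hence $\zeta=0$.
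\end{proof}

\section{Computation of the Rabinowitz Floer homology}

\subsection{Building the isomorphism}
Recall that $\kappa=2C_0N$. By Proposition \ref{prop:gap}, for large $N$ the only critical points of $\cA_1$ with action in $[-5\kappa,5\kappa]$ are those on $\Lambda_-$. For an interval $I=(a_0,a_1]$ in this window and $r\in\{0,1\}$, let $C_r^I$ be the truncated complex of $\cA_r$. Thus $C_0^I=CF^I(H,f)$.

As $\cA_1$ has a single critical value in the window, all its Floer trajectories there are stationary. So if $0\in I$, then $C_1^I$ is the Morse complex of the coercive function $f_-$, graded by \eqref{degree}. In that case
\begin{equation}\label{morse}
H_*(C_1^I)\cong H_{*+n-1}(\Sigma_-).
\end{equation}

\begin{prop}\label{prop:maps}
For intervals contained in $[-5\kappa,5\kappa]$ there are chain maps of degree zero
\[
\Phi\colon C_0^I\to C_1^{I+\kappa},\qquad\Psi\colon C_1^I\to C_0^{I+\kappa}.
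\]
The compositions $\Psi\Phi$ and $\Phi\Psi$ are chain homotopic to the natural maps $C_r^I\to C_r^{I+2\kappa}$, for $r=0$ and $r=1$ respectively.
\end{prop}

\begin{proof}
\textbf{1.} \emph{Moduli spaces.}
Choose an admissible pair $(\beta,p)$, with $p$ generic and supported in $[0,N]$, such that $\beta=1$ for $s\le0$ and $\beta=0$ for $s\ge N$. Consider flow lines with cascades from $z^-$ to $z^+$ in which one distinguished cascade solves \eqref{cont}. The cascades to its left and right are Floer trajectories of $\cA_{\beta(-\infty)}$ and $\cA_{\beta(+\infty)}$. Let the coefficient of $z^-$ in $\Phi z^+$ be the number modulo $2$ of rigid such configurations. Define $\Psi$ in the same way from $1-\beta$.

For each composition we use a family $(\beta_\rho,p_\rho)$, $\rho\in[0,\infty)$. For $\rho\in[0,1]$ it interpolates linearly between the constant pair $(r,0)$ and the concatenation of the two pairs chosen above. For $\rho\ge1$ it moves the two intervals of length $N$ apart. All its members are admissible, and they remain so after a small generic perturbation of $p_\rho$ for intermediate $\rho$.

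\smallskip
\textbf{2.} \emph{Action.}
Read a configuration from right to left. The action does not increase along Floer trajectories, and by Lemma \ref{lem:energy} it increases by at most $\kappa$ across a distinguished cascade.

For $\Phi$ and $\Psi$, the generator $z^+$ has action in $I$ and $z^-$ has action in $I+\kappa$. So in a possibly broken configuration, the critical points to the right of the distinguished cascade have action in $I$, and those to its left have action in $I+\kappa$. For the families the corresponding intervals are $I$ and $I+2\kappa$. In the limit $\rho\to\infty$, the critical points between the two distinguished cascades have action in $I+\kappa$. Thus breaking occurs only at Morse--Bott components which belong to the complexes in the statement.

\smallskip
\textbf{3.} \emph{Compactness.}
Fix $z^+$. The last gradient segment lies in a sublevel set of $f$ or $f_-$ on the component of $z^+$, and this set is compact. It contains the right limit of the last cascade. By Proposition \ref{prop:bounds}, that cascade and its left limit lie in a fixed compact set. So the preceding gradient segment again lies in a fixed compact sublevel set, and we can repeat the argument. The number of cascades is bounded, because the window contains only finitely many critical values. Hence all configurations ending at $z^+$ lie in one compact set, uniformly in $\rho$. By \ref{F2} they are compact up to breaking, and only finitely many $z^-$ occur.

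\smallskip
\textbf{4.} \emph{Counting.}
By Lemma \ref{lem:trans} and \eqref{degree}, the moduli spaces are manifolds of dimension $\mu(z^+)-\mu(z^-)$, or one more for the families. By \ref{F3}, the ends of the one-dimensional spaces show that $\Phi$ and $\Psi$ are chain maps. Let $P$ count the rigid configurations of a family. The one-dimensional spaces of this family have three kinds of boundary points. Breaking at finite $\rho$ gives $\partial P+P\partial$. The limit $\rho\to\infty$ gives the composition. At $\rho=0$ the equation is translation invariant, so only constant configurations are rigid, and they give the natural map.
\end{proof}

\subsection{Computation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a degree $d$. By Lemma \ref{lem:orbits} we may take $N$ so large that, in addition, all generators of $CF_*(H,f)$ of degrees $d-1$, $d$ and $d+1$ have action in $(-\kappa,\kappa)$. Put $I\coloneqq(-3\kappa,3\kappa]$ and consider
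\[
H_d(C_1^{I-\kappa})\xrightarrow{\ \Psi_*\ }H_d(C_0^{I})\xrightarrow{\ \Phi_*\ }H_d(C_1^{I+\kappa})\xrightarrow{\ \Psi_*\ }H_d(C_0^{I+2\kappa}).
\]
All four intervals contain $(-\kappa,\kappa)$ and lie in $[-5\kappa,5\kappa]$. So the second and fourth groups are $RFH_d(H)$, and by \eqref{morse} the first and third are $H_{d+n-1}(\Sigma_-)$. Under these identifications the natural maps are the identity. By Proposition \ref{prop:maps}, any two consecutive arrows therefore compose to the identity. Hence $\Phi_*$ is both surjective and injective, which proves \eqref{iso}.

By \eqref{levels}, $\Sigma_-$ is homotopy equivalent to $S^{n-k-1}$. Its homology has one generator in degree $0$ and one in degree $n-k-1$, and these become $1-n$ and $-k$ after the shift. For $k=n-1$ the two degrees coincide. Finally, $RFH_k(H)=0$, whereas $H_{k+n-1}(\Sigma)=\Z_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:WC}]
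By the main theorem of \cite{PVW}, the group $RFH_k(H_s)$ is constant along such a family, so it is zero. If $H_s^{-1}(0)$ had no closed characteristic, this group would be $H_{k+n-1}(H_s^{-1}(0))$. But $H_s^{-1}(0)$ is diffeomorphic to $\Sigma$, so the latter group is $\Z_2$.
\end{proof}

\end{document}
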